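\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large Orbifold Euler characteristics with discrete torsion and\\
commuting $m$-tuples in the symmetric groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The formula of Bryan and Fulman for the $m$-th orbifold Euler characteristic of a symmetric product is extended to arbitrary discrete torsion. For all $m$ and $n$, a class in $H^m(S_n;U(1))$ weights the commuting $m$-tuples either trivially or by the sign of a determinant over $\F_2$. The twisted generating function is an explicit linear combination of at most $(3m+1)/2$ infinite products. More generally, we compute the homology class of every commuting tuple in a wreath product $G\wr S_n$, and obtain the generating function for every finite group $G$ and every choice of discrete torsion.
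\end{abstract}

\section{Introduction}

Suppose that a finite group $G$ acts smoothly on a compact manifold $X$, and write $\Com(G,m)$ for the set of commuting $m$-tuples in $G$. Such a tuple $g=(g_1,\ldots,g_m)$ is a homomorphism $\Z^m\to G$. It carries the fundamental class of the $m$-torus to a class $[g]\in H_m(G;\Z)$. Given
\[
\alpha\in H^m(G;U(1))=\operatorname{Hom}(H_m(G;\Z),U(1)),
\]
the {\em $m$-th orbifold characteristic with discrete torsion $\alpha$} is
\begin{equation}\label{defn}
\chi_m^\alpha(X,G)=\frac1{|G|}\sum_{g\in \Com(G,m)}\alpha([g])\,\chi(X^g),
\end{equation}
where $X^g$ is the set of points fixed by all the $g_i$. For $m=2$ the weights are those of Vafa \cite{Vafa}. When $X$ is a point, (\ref{defn}) is the Dijkgraaf--Witten invariant \cite{DW} of the $m$-torus.

For trivial $\alpha$ this is the invariant $\chi_m(X,G)$ of Bryan and Fulman \cite{BF}. Extending formulas of Macdonald \cite{Mac} and Hirzebruch--H\"ofer \cite{HH}, they proved that $\sum_n\chi_m(M^n,S_n)u^n=F(u)^{\chi(M)}$, where
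\begin{equation}\label{BFproduct}
F(u)=\prod_{i_1,\ldots,i_{m-1}=1}^\infty\left(1-u^{i_1\cdots i_{m-1}}\right)^{-i_1^{m-2}i_2^{m-3}\cdots i_{m-2}}
\end{equation}
(for $m=1$, $F(u)=(1-u)^{-1}$). Tamanoi \cite{Tam1,Tam2} extended this to wreath products and to groups other than $\Z^m$. There are also versions for more general orbifolds \cite{FS} and with motivic values \cite{GLM}. All of these are untwisted.

With discrete torsion, the case $m=2$ was studied by Dijkgraaf \cite{Dij}, Bantay \cite{Ban} and Wang \cite{Wang}. There $H^2(S_n;U(1))$ has at most one nontrivial element, which comes from Schur's double cover. For larger $m$ the groups $H^m(S_n;U(1))$ are far more complicated. The closest work we know is that of Keidar and Ragimov \cite{KR}. They study twisted symmetric powers at all chromatic heights, carry out computations at low heights, and remark that they know no general closed formula for the transgressions that arise. For abelian groups, Dijkgraaf--Witten invariants of tori are computed in \cite{HWY}.

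Our main result (Theorem \ref{main}) evaluates $\chi^\alpha_m(M^n,S_n)$ in closed form for all $m$, $n$ and $\alpha$. It rests on a formula for the homology class of an arbitrary commuting tuple in a wreath product (Theorem \ref{cumulant}). That formula also gives the generating function for $G\wr S_n$ with arbitrary $G$ and $\alpha$ (Theorem \ref{wreath}), and so removes the restriction to trivial $\alpha$ from Theorem A of \cite{Tam1}. For general $G$ the constants in the answer are explicit finite sums, which we do not evaluate in closed form.

We close with a comment on stable homotopy. Lemma \ref{key} below is modelled on the behaviour of the Hopf map $\eta$ under the Barratt--Priddy--Quillen theorem, although its proof uses only group homology. The twists in \cite{KR} are characters of framed bordism groups. Theorem \ref{cumulant} evaluates on all commuting tuples those twists which come from ordinary cohomology. We do not treat the others.

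\section{Formulae}

Fix $m\geq1$, and let $\pi=(\pi_1,\ldots,\pi_m)\in\Com(S_n,m)$ have $\#(\pi)$ orbits. For $1\leq i,j\leq m$, form the graph on $\{1,\ldots,n\}$ in which each vertex $v$ is joined to $\pi_i(v)$ and to $\pi_j(v)$. Fixed points give loops, and a component with a loop is not bipartite. Let $B(\pi)$ be the symmetric $m\times m$ matrix over $\F_2$ with entries
\[
B_{ij}(\pi)=\mbox{the number of bipartite components of this graph, modulo }2 .
\]
Thus $B_{ii}(\pi)$ is the parity of $\pi_i$. Call $\alpha\in H^m(S_n;U(1))$ {\em effective} if $n\geq 2m$ and $\alpha$ is nontrivial on the class of the single tuple $((1\,2),(3\,4),\ldots,(2m-1\ 2m))$.

Put $r=\lfloor m/2\rfloor$. For $0\leq h\leq r$ and $\epsilon\in\{-1,0,1\}$, define numbers $p_j=p_j(h,\epsilon)$ by
\[
\sum_{j=0}^m p_jt^j=1-(2^m-\epsilon2^{m-h})\,t\prod_{i=0}^{m-2}(1-2^it)-\frac{4^m-4^{m-h}}{6}\,t^2\prod_{i=0}^{m-3}(1-2^it),
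\]
and, with $F$ as in (\ref{BFproduct}), set
\[
E_{h,\epsilon}(u)=\prod_{j=0}^mF(u^{2^j})^{p_j/2^j},\qquad
\rho_h=(-1)^h2^{h(h-1)}\binom{r}{h}_{\!4}\ \prod_{i=1}^{m-r}(1-2^{1-2i}).
\]
Here $\binom{r}{h}_4$ is a Gaussian binomial coefficient. Finally let
\[
\begin{array}{lll}
c_{h,\pm1}=\frac12(1\pm2^h)\rho_h, & c_{h,0}=0 & \mbox{if $m$ is even,}\\[1ex]
c_{h,\pm1}=\frac12(4^h\pm2^h)\rho_h, & c_{h,0}=-4^h\rho_h & \mbox{if $m$ is odd.}
\end{array}
\]

\begin{theorem}\label{main}
Let $\chi=\chi(M)$.

{\rm (a)} For every $\alpha\in H^m(S_n;U(1))$ and $\pi\in\Com(S_n,m)$,
\[
\alpha([\pi])=\begin{cases}(-1)^{\det B(\pi)}&\mbox{if $\alpha$ is effective,}\\ 1&\mbox{otherwise.}\end{cases}
\]
In particular $\chi_m^\alpha(M^n,S_n)=\chi_m(M^n,S_n)$ unless $\alpha$ is effective. Effective classes exist for all $n\geq2m$, and $\det B(\pi)=0$ when $n<2m$.

{\rm (b)} If $\alpha_n\in H^m(S_n;U(1))$ is effective for each $n\geq2m$, then
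\begin{align}
\sum_{n=0}^\infty\chi_m^{\alpha_n}(M^n,S_n)u^n
&=\sum_{n=0}^\infty\frac{u^n}{n!}\sum_{\pi\in\Com(S_n,m)}(-1)^{\det B(\pi)}\chi^{\#(\pi)}\label{first}\\
&=F(u)^\chi-2\sum_{h=0}^r\sum_{\epsilon=-1}^{1}c_{h,\epsilon}\,E_{h,\epsilon}(u)^\chi.\label{second}
\end{align}
\end{theorem}

{\bf Remarks:} Equation \ref{first} is immediate from (a), because the fixed set of $\pi$ in $M^n$ is $M^{\#(\pi)}$. Equation \ref{second} is proved in Lemmas \ref{exp}--\ref{fourier}. Part (a) is deduced from Theorem \ref{cumulant}.

For $m=1$, (\ref{second}) is $(1+u)^\chi$, the series of exterior powers. For $m=2$ it is
\[
\frac32\prod_{k\geq1}(1+u^k)^\chi-\frac12\prod_{k\geq1}(1+u^{2k-1})^\chi(1-u^{2k})^\chi,
\]
which agrees with the count in \cite{KR}, and for $\chi=1$ with Schur's count of spin representations. For $m=3$ it is
\[
\tfrac18\left(F^\chi+7E_{0,0}^\chi+21E_{1,1}^\chi+7E_{1,-1}^\chi-28E_{1,0}^\chi\right).
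\]
With $\chi=1$ this series counts the simple modules of the twisted Drinfeld double of $S_n$ (see \cite{Wil}) for an effective $3$-cocycle. It first differs from $F$ at $n=6$, where $92$ is replaced by $78$.

\medskip
We view $G_n=G\wr S_n$ as the automorphism group of the right $G$-set $\{1,\ldots,n\}\times G$, whose $G$-orbits we call {\em sheets}. Disjoint union gives the block sum $\oplus:G_n\times G_{n'}\to G_{n+n'}$. A commuting $k$-tuple is {\em transitive} if $\Z^k$ permutes the sheets transitively. The stabilizer of a sheet is then a lattice $L\subseteq\Z^k$ of finite index $d(L)=n$, and it acts on that sheet through a homomorphism $\psi:L\to G$. The tuple is conjugate to the one given by the action on $\Z^k\times_LG$, which we denote by $\gamma(L,\psi)$. Every commuting tuple is conjugate to a block sum of transitive ones. If $G$ acts on $M$, the fixed set of the tuple in $M^n$ is the product of the corresponding sets $M^\psi$.

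The first lemma is standard; compare \cite{Tam2}.

\begin{lemma}\label{exp}
Let $\omega$ be a conjugation invariant function on the commuting $m$-tuples of all the $G_n$, with $\omega(\gamma\oplus\gamma')=\omega(\gamma)\omega(\gamma')$ and $\omega=1$ for $n=0$. Then
\begin{multline*}
\sum_{n=0}^\infty\frac{u^n}{|G_n|}\sum_{\gamma\in\Com(G_n,m)}\omega(\gamma)\chi((M^n)^\gamma)\\
=\exp\Big(\sum_{L\subseteq\Z^m}\frac{u^{d(L)}}{d(L)\,|G|}\sum_{\psi:L\to G}\omega(\gamma(L,\psi))\chi(M^\psi)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $d=d(L)$. The transitive tuples in $G_d$ with data $(L,\psi)$ at the first sheet correspond to the base point preserving isomorphisms of $G$-sets $\Z^m\times_LG\to\{1,\ldots,d\}\times G$. There are $(d-1)!\,|G|^{d-1}$ of these. Now apply the exponential formula \cite[Section 5.1]{Sta} in the variable $u/|G|$.
\end{proof}

Taking $G$ trivial, $M$ a point and $\omega=1$ gives $\log F(u)=\sum_Lu^{d(L)}/d(L)$.

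The matrix $B$ is additive under block sums, so we next twist by its characters. Symmetric matrices over $\F_2$ are dual to quadratic forms $q(x)=\sum_{i\leq j}q_{ij}x_ix_j$ on $\F_2^m$ under the pairing $B\cdot q=\sum_{i\leq j}B_{ij}q_{ij}$. The matrices $xx^T$ span the symmetric matrices and $(xx^T)\cdot q=q(x)$, so the pairing is invariant under changes of basis.

Let $b(x,y)=q(x+y)+q(x)+q(y)$ be the polar form of $q$. We say that $q$ has {\em type} $(h,\epsilon)$ if $b$ has rank $2h$ and $\sum_x(-1)^{q(x)}=\epsilon2^{m-h}$. We recall the following facts from \cite[Chapter 15]{MS}. Every $q$ has a type, and $\epsilon=0$ exactly when $q$ is nonzero on the radical of $b$. An alternating form of rank $2h$ is the polar form of $2^{h-1}(2^h\pm1)$ forms of type $(h,\pm1)$ and of $2^m-4^h$ forms of type $(h,0)$. Writing $O_j=\prod_{i=1}^j(2^{2i-1}-1)$, the number of alternating forms of rank $2h$ on $\F_2^m$ is
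\begin{equation}\label{altcount}
2^{h(h-1)}\frac{\prod_{i=0}^{2h-1}(2^{m-i}-1)}{\prod_{i=1}^h(4^i-1)}
=2^{h(h-1)}\binom rh_{\!4}\frac{O_{m-r}}{O_{m-r-h}} .
\end{equation}

\begin{lemma}\label{product}
If $q$ has type $(h,\epsilon)$, then
\[
\sum_{n=0}^\infty\frac{u^n}{n!}\sum_{\pi\in\Com(S_n,m)}(-1)^{B(\pi)\cdot q}\chi^{\#(\pi)}=E_{h,\epsilon}(u)^\chi .
\]
Moreover $B(\pi)$ has rank at most $n/2$.
\end{lemma}

\begin{proof}
Let $\pi$ be transitive with stabilizer $L$, and let $W(L)\subseteq\F_2^m$ be the space of homomorphisms $\Z^m\to\F_2$ vanishing on $L$. We claim that
\begin{equation}\label{Bsum}
B(\pi)=\sum_{x\in W(L)}xx^T .
\end{equation}
The components of the graph of $\pi_i,\pi_j$ are the cosets of the subgroup $H$ of $\Z^m/L$ generated by the basis vectors $e_i,e_j$. They are bipartite exactly when $H$ has a character equal to $-1$ at $e_i$ and $e_j$. Such a character is unique, and it has as many extensions to $\Z^m/L$ as $H$ has cosets. So $B_{ij}$ is the parity of the number of characters of $\Z^m/L$ equal to $-1$ at $e_i$ and $e_j$. The non-real ones occur in conjugate pairs, and (\ref{Bsum}) follows.

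Hence $B(\pi)\cdot q=\sum_{x\in W(L)}q(x)$. This equals $q(x)$ if $W(L)$ is a line spanned by $x$, and $b(x,y)$ if $W(L)$ is a plane spanned by $x,y$. In all other cases it vanishes, since a polynomial of degree at most $2$ sums to zero over $\F_2^k$ when $k\geq3$. Thus $B(\pi)=0$ unless $\dim W(L)$ is $1$ or $2$. As $d(L)\geq2^{\dim W(L)}$, the rank of $B(\pi)$ is at most $d(L)/2$. Adding over orbits gives the last assertion.

Let $Z(s)=\sum_Ld(L)^{-s}$ and $t=2^{-s}$, and let $W$ be a subspace of dimension $k$. The lattices with $W(L)\supseteq W$ are the sublattices of a fixed lattice of index $2^k$, so their Dirichlet series is $t^kZ(s)$. By M\"obius inversion over subspaces and the $q$-binomial theorem, the lattices with $W(L)=W$ have Dirichlet series
\[
Z(s)\,t^k\sum_j(-1)^j2^{\binom j2}\binom{m-k}{j}_{\!2}t^j=Z(s)\,t^k\prod_{i=0}^{m-k-1}(1-2^it).
\]
There are $(2^m-\epsilon2^{m-h})/2$ lines on which $q\neq0$, and $(2^m-2^{m-2h})2^{m-1}/6$ planes on which $b\neq0$. Therefore
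\[
\sum_L(-1)^{B\cdot q}d(L)^{-s}=Z(s)\sum_jp_jt^j,
\]
which says that
\[
\sum_L(-1)^{B\cdot q}\frac{u^{d(L)}}{d(L)}=\sum_j\frac{p_j}{2^j}\log F(u^{2^j}).
\]
Now use Lemma \ref{exp}.
\end{proof}

\begin{lemma}\label{fourier}
Regard $\det B$ as the integer $0$ or $1$, and write its Fourier expansion on symmetric matrices as $\det B=\sum_qD(q)(-1)^{B\cdot q}$. Then the sum of $D(q)$ over all $q$ of type $(h,\epsilon)$ is $c_{h,\epsilon}$.
\end{lemma}

\begin{proof}
Let $S(r,h)$ be the sum of $(-1)^{A_{12}+A_{34}+\cdots+A_{2h-1,2h}}$ over the nonsingular alternating matrices $A$ of size $2r$. We first show that
\begin{equation}\label{DG}
S(r,h)=(-1)^h2^{r(r-1)}O_{r-h},
\end{equation}
a special case of the eigenvalues of Delsarte and Goethals \cite{DG}. For $h=0$ this is (\ref{altcount}). For $h>0$, let $A'$ be obtained by deleting the first two rows and columns of $A$, and let $v,v'$ be the remaining parts of the first two columns. If $A'$ is singular, the Pfaffian of $A$ does not depend on $A_{12}$ and the terms cancel. Otherwise $A$ is nonsingular exactly when $A_{12}=1+v^T(A')^{-1}v'$. Summing over $v$ and $v'$ gives $S(r,h)=-2^{2r-2}S(r-1,h-1)$, which proves (\ref{DG}).

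We have $D(q)=2^{-m(m+1)/2}\sum_B(-1)^{B\cdot q}$, summed over nonsingular $B$. Write $B=vv^T+A$, where $v$ is the diagonal of $B$ and $A$ is alternating. This decomposition is compatible with changes of basis, and $B\cdot q=q(v)+A\cdot q$, where $A\cdot q$ depends only on $A$ and $b$. Also $\det B=\det A+v^T\operatorname{adj}(A)v$.

If $m=2r$, then $\operatorname{adj}(A)$ is alternating, so $\det B=\det A$. Putting $b$ in standard form, we get
\[
D(q)=2^{-r(2r+1)}\,\epsilon2^{m-h}S(r,h)=\epsilon(-1)^h2^{-r^2-h}O_{r-h}.
\]

If $m=2r+1$, then $\det A=0$, so only $v\neq0$ contributes. Choose a basis in which $v$ is the first vector. Then $\det B$ is the determinant of $A$ with its first row and column deleted. The sum over the first row of $A$ gives $2^{2r}$ if $v$ is in the radical of $b$, and $0$ otherwise. Hence
\[
D(q)=(-1)^h2^{-(r+1)^2}O_{r-h}\sum_{0\neq v\in\operatorname{rad}b}(-1)^{q(v)}.
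\]
The last sum is $2^{m-2h}-1$ if $\epsilon\neq0$, and $-1$ if $\epsilon=0$.

In both cases multiply by the number of forms of type $(h,\epsilon)$ recalled above. Use $2^{-j^2}O_j=\prod_{i=1}^j(1-2^{1-2i})$ and, for odd $m$, $(2^{m-2h}-1)O_{r-h}=O_{r+1-h}$. The result is $c_{h,\epsilon}$.
\end{proof}

Since $(-1)^{\det B}=1-2\det B$, Lemmas \ref{product} and \ref{fourier} prove Equation \ref{second}.

\medskip
We turn to the homology of wreath products, always with integer coefficients. The next lemma and its proof go back to Nakaoka \cite{Nak} and Dold \cite{Dold}.

\begin{lemma}\label{inj}
The stabilization map $\iota:H_*(G_{n-1})\to H_*(G_n)$ is injective.
\end{lemma}

\begin{proof}
Let $t_{n,j}:H_*(G_n)\to H_*(G_j)$ be the transfer to $G_j\times G_{n-j}$ followed by projection, and put $t_{n,-1}=0$. Split the $j$-subsets of $\{1,\ldots,n\}$ according to whether they contain $n$. The double coset formula then gives $t_{n,j}\,\iota=t_{n-1,j}+\iota\, t_{n-1,j-1}$ for $0\leq j<n$. If $\iota z=0$, induction on $j$ shows that every $t_{n-1,j}z$ vanishes. But $t_{n-1,n-1}$ is the identity.
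\end{proof}

Let $R=\bigcup_nH_*(G_n)$. Block sum makes $R$ a graded commutative ring, because interchanging two blocks is an inner automorphism. In particular squaring is additive on $R_1$, and the squares of elements of $R_1$ are killed by $2$. Let $a\in R_1$ be the class of a transposition, so that $2a=0$. We identify $G$ with $G_1$. If $\gamma\in G_d$ permutes the sheets in a $d$-cycle and $\gamma^d$ acts on a sheet by $g$, then $\gamma$ is conjugate to the product of $(g,1,\ldots,1)$ and a $d$-cycle. Thus
\begin{equation}\label{cycle}
[\gamma]=[g]+(d-1)a .
\end{equation}

Let $x_1,\ldots,x_k$ be the standard basis of $H^1(\Z^k)$. For $I\subseteq\{1,\ldots,k\}$, let $x_I$ be the product of the $x_i$ with $i\in I$ in increasing order, and let $\gamma_I$ be the corresponding subtuple of a commuting $k$-tuple $\gamma$. The induced map $\gamma_*:H_*(\Z^k)\to R$ is recorded by
\[
T(\gamma)=\sum_Ix_I\otimes[\gamma_I]\ \in\ \bigoplus_jH^j(\Z^k)\otimes R_j .
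\]
The ring on the right, with product $(x\otimes z)(x'\otimes z')=xx'\otimes zz'$, is commutative. The element $T(\gamma)$ is natural for homomorphisms $\Z^j\to\Z^k$. Since $\gamma\oplus\gamma'$ factors through the diagonal of $\Z^k$, we have $T(\gamma\oplus\gamma')=T(\gamma)T(\gamma')$.

Borrowing a word from probability, define the {\em cumulants} $\la\gamma_I\ra\in R_{|I|}$ by the unique factorization
\[
T(\gamma)=\prod_{I\neq\emptyset}(1+x_I\otimes\la\gamma_I\ra).
\]
As $x_I^2=0$, {\em cumulants are additive under block sums}. Expanding the product, and then applying M\"obius inversion, gives
\begin{align}
[\gamma]&=\sum_P\sgn(P)\prod_{I\in P}\la\gamma_I\ra,\label{moment}\\
\la\gamma\ra&=\sum_P(-1)^{|P|-1}(|P|-1)!\,\sgn(P)\prod_{I\in P}[\gamma_I].\label{inverse}
\end{align}
Here $P$ runs over the set partitions of $\{1,\ldots,k\}$, and $\prod_{I\in P}x_I=\sgn(P)x_1\cdots x_k$, with the same order of the blocks in all products.

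On any abelian subgroup the class $[\gamma_1,\ldots,\gamma_k]$ is multilinear and alternating. By (\ref{inverse}), $\la\gamma_1,\ldots,\gamma_k\ra$ is multilinear and skew-symmetric. In particular it vanishes if some $\gamma_i=1$. For $k=2$ we have $\la\gamma_1,\gamma_1\ra=[\gamma_1]^2$.

For $k\geq3$ the cumulant is alternating. Indeed, let $\gamma_1=\gamma_2$ in (\ref{inverse}). Partitions with $1$ and $2$ in the same block contribute zero. The rest cancel in pairs under the interchange of $1$ and $2$, except for those with blocks $\{1\}$ and $\{2\}$. These have $|P|\geq3$, so their terms contain the factor $2[\gamma_1]^2=0$.

To compute cumulants we use a second product. Let $A$ be a finite abelian group. Let $K(k)$ be the Grothendieck group, under block sum, of conjugacy classes of commuting $k$-tuples in the groups $A_n=A\wr S_n$. The balanced product $\times_A$ of free $A$-sets gives homomorphisms $A_n\times A_{n'}\to A_{nn'}$, and these make $K(k)$ a commutative ring. The number of sheets extends to a rank function on $K(k)$. The map $T$ extends to a homomorphism from the additive group of $K(k)$ to the units, and the cumulants extend additively. Let $J\subseteq K(k)$ consist of the elements of rank $0$ with $T=1$.

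The subgroup $J$ is an ideal. To see this, write an element of $J$ as $\gamma-\gamma'$, where $\gamma,\gamma'$ lie in the same $A_n$. By Lemma \ref{inj} they induce the same map to $H_*(A_n)$. The product of $\gamma$ with a tuple $\gamma''$ is the composite
\[
\Z^k\to\Z^k\times\Z^k\to A_n\times A_{n'}\to A_{nn'} .
\]
Since $H_*(\Z^k\times\Z^k)$ is spanned by cross products, the induced map on homology is unchanged when $\gamma$ is replaced by $\gamma'$.

For $f\in K(1)$ and $x\in H^1(\Z^k)=\operatorname{Hom}(\Z^k,\Z)$, let $f(x)\in K(k)$ be the pullback of $f$ along $x$. For $s\in A_n$ put $f_s=s-n\in K(1)$. Then $f_s(0)=0$ and $T(f_s(x))=1+x\otimes[s]$. Let $\sigma\in S_2\subseteq A_2$ be the transposition. Everything depends on the following properties of $f_\sigma$.

\begin{lemma}\label{key}
Let $s\in A_n$, $s'\in A_{n'}$ and $x,x',x''\in H^1(\Z^k)$. Then

{\rm (a)} $T(f_\sigma(x)f_s(x'))=1+xx'\otimes[s]^2$;

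{\rm (b)} $f_\sigma(x)f_s(x')f_{s'}(x'')\in J$.
\end{lemma}

\begin{proof}
The element $f_s(x_1)f_{s'}(x_2)\in K(2)$ restricts to zero on both coordinate axes. Hence its image under $T$ is $1+x_1x_2\otimes z$ for some $z=z(s,s')\in R_2$. By naturality,
\begin{equation}\label{two}
T(f_s(x)f_{s'}(x'))=1+xx'\otimes z(s,s')\qquad\mbox{for all }x,x'.
\end{equation}

Let $\tau\in A_{2n}$ interchange two blocks of $n$ sheets. Up to pairs with an entry $1$, the element $f_\sigma(x_1)f_s(x_2)$ is the pair $(\tau,s\oplus s)$. Since $2[\tau]=0$,
\[
z(\sigma,s)=[\tau,s\oplus s]-2[\tau][s]=[\tau,s\oplus s].
\]
Classes in $H_2(A_{2n})$ are detected by central extensions by $U(1)$. The value of an extension on a commuting pair is the commutator of lifts. Choose lifts $\tilde\tau$ of $\tau$ and $S$ of $s\oplus1$. Then $S'=\tilde\tau S\tilde\tau^{-1}$ lifts $1\oplus s$, and $\tilde\tau S'\tilde\tau^{-1}=S$ because $\tilde\tau^2$ is central. Therefore
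\[
\tilde\tau(SS')\tilde\tau^{-1}(SS')^{-1}=S'SS'^{-1}S^{-1}.
\]
It follows that $[\tau,s\oplus s]=[1\oplus s,s\oplus1]=-[s]^2=[s]^2$. This proves (a).

Next,
\[
(1+(x+x')\otimes[s])(1-x\otimes[s])(1-x'\otimes[s])=1+xx'\otimes[s]^2 .
\]
So (a) gives $f_\sigma(x)f_s(x')\equiv f_s(x+x')-f_s(x)-f_s(x')$ modulo $J$. Multiply by $f_{s'}(x'')$, using that $J$ is an ideal. By (\ref{two}), $T$ sends the resulting right side to
\[
(1+(x+x')x''\otimes z)(1-xx''\otimes z)(1-x'x''\otimes z).
\]
This is $1$ because $(x'')^2=0$, and (b) follows.
\end{proof}

We can now reduce the cumulants of $G\wr S_n$ to those of $G$. Together with additivity and (\ref{moment}), the next theorem determines the homology class of every commuting tuple in $G\wr S_n$.

\begin{theorem}\label{cumulant}
Let $\gamma=\gamma(L,\psi)$ be a transitive commuting $k$-tuple. Let $\ell_1,\ldots,\ell_k$ be a positively oriented basis of $L$, and put $g_i=\psi(\ell_i)$. Let $\delta_i$ be $1$ if the coordinates of $\ell_i$ have even sum, and $0$ otherwise. Then
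\[
\la\gamma\ra=\begin{cases}
[g_1]+\delta_1a&\mbox{if }k=1,\\
\la g_1,g_2\ra+\delta_1[g_2]^2+\delta_2[g_1]^2+\delta_1\delta_2a^2&\mbox{if }k=2,\\
\la g_1,\ldots,g_k\ra&\mbox{if }k\geq3.
\end{cases}
\]
\end{theorem}

\begin{proof}
The case $k=1$ is (\ref{cycle}). Let $k\geq2$. By naturality in $G$ we may replace $G$ by the abelian group $A=\psi(L)$.

Suppose first that $\ell_i=d_ie_i$ with $d_i>0$, so that $\delta_i\equiv d_i-1\pmod2$. In $K(k)$ we have $\gamma=\prod_is_i(x_i)$, where $s_i\in A_{d_i}$ is a $d_i$-cycle whose $d_i$-th power acts by $g_i$. By (\ref{cycle}), $s_i\equiv d_i+f_{g_i}+\delta_if_\sigma$ modulo $J$. Hence
\[
\gamma\equiv\prod_{i=1}^k\big(d_i+f_{g_i}(x_i)+\delta_if_\sigma(x_i)\big)\pmod J .
\]
Expand the product and take the cumulant of degree $k$. A term containing a factor $d_i$ is a combination of tuples whose $i$-th entry is $1$, so it contributes nothing. The term $\prod_if_{g_i}(x_i)$ differs from $(g_1,\ldots,g_k)$ by tuples with an entry $1$, so it contributes $\la g_1,\ldots,g_k\ra$. All remaining terms contain $f_\sigma$. For $k\geq3$ they lie in $J$ by Lemma \ref{key}(b). For $k=2$ they contribute $\delta_1[g_2]^2+\delta_2[g_1]^2+\delta_1\delta_2a^2$ by Lemma \ref{key}(a).

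By the Smith normal form, the general case is obtained from this one by changing the bases of $\Z^k$ and of $L$ by elements of $SL_k(\Z)$. For $k\geq3$ neither side changes, because cumulants are multilinear and alternating.

For $k=2$ we check the generators $(v_1,v_2)\mapsto(v_2,-v_1)$ and $(v_1,v_2)\mapsto(v_1+v_2,v_2)$. The first, applied to either basis, changes neither side. The second, applied to the basis of $L$, replaces $g_1$ by $g_1g_2$ and $\delta_1$ by $\delta_1+\delta_2+1$ modulo $2$. The right side changes by
\[
[g_2]^2+(\delta_2+1)[g_2]^2+\delta_2[g_2]^2+(\delta_2+1)\delta_2a^2=0 .
\]
So the right side is independent of the basis of $L$, and we may take $\ell_1=(d_1,*)$ and $\ell_2=(0,d_2)$ with $d_1,d_2>0$.

Now apply the second generator to the basis of $\Z^2$. It replaces $\gamma_1$ by $\gamma_1\gamma_2$, so the left side changes by $[\gamma_2]^2$. It replaces coordinates $(y_1,y_2)$ by $(y_1,y_2-y_1)$, so $\delta_1$ changes by $d_1$ modulo $2$ and $\delta_2$ is fixed. The right side thus changes by $d_1([g_2]^2+\delta_2a^2)$. The two changes agree, because $\gamma_2$ has $d_1$ cycles, each of class $[g_2]+\delta_2a$.
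\end{proof}

\noindent{\sc Proof of Theorem \ref{main}(a):}
Take $G$ trivial. The graph of a transitive tuple is bipartite exactly when every vector of $L$ has even coordinate sum, that is, when all $\delta_i=1$. So Theorem \ref{cumulant} and additivity give, for every $\pi\in\Com(S_n,m)$,
\[
\la\pi_i\ra=B_{ii}\,a,\qquad\la\pi_i,\pi_j\ra=B_{ij}\,a^2,\qquad\la\pi_I\ra=0\ \mbox{ for }|I|\geq3 .
\]
By (\ref{moment}), $[\pi]$ is $a^m$ times a sum over the partitions of $\{1,\ldots,m\}$ into singletons and pairs. This sum is $\det B$. Indeed, in the determinant of a symmetric matrix over $\F_2$ the terms of a permutation and of its inverse cancel unless the permutation is an involution, and $B_{ij}^2=B_{ij}$. Hence
\begin{equation}\label{class}
[\pi]=\det B(\pi)\cdot a^m .
\end{equation}

If $n<2m$, then $\det B(\pi)=0$ by Lemma \ref{product}, so $[\pi]=0$ in $H_m(S_n)$ by Lemma \ref{inj}. If $n\geq2m$, then $a^m$ is the class of $((1\,2),\ldots,(2m-1\ 2m))$. By Lemma \ref{inj}, (\ref{class}) then holds in $H_m(S_n)$, and $\alpha([\pi])=\alpha(a^m)^{\det B(\pi)}$ with $\alpha(a^m)=\pm1$. On this particular tuple the permutation representation has total Stiefel--Whitney class $\prod_i(1+x_i)$. Therefore the image in $H^m(S_n;U(1))$ of its $m$-th Stiefel--Whitney class is effective.
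$\Box$\vspace{2ex}

Finally, let an arbitrary finite group $G$ act on $M$. Fix a homomorphism $\alpha:R_m\to U(1)$, and let $\alpha_n\in H^m(G_n;U(1))$ be its restrictions. By Lemma \ref{inj} and the divisibility of $U(1)$, every class in $H^m(G_n;U(1))$ arises in this way.

Put $N=2|G|$. Let $C_k\subseteq R_k$ be generated by the cumulants of commuting $k$-tuples. By Theorem \ref{cumulant} and multilinearity, $C_k$ is finite and is killed by $N$. A commuting $m$-tuple $\gamma$ determines the element
\[
\kappa(\gamma)=(\la\gamma_I\ra)_I\ \in\ C=\bigoplus_{\emptyset\neq I\subseteq\{1,\ldots,m\}}C_{|I|}.
\]
For each character $\theta$ of $C$, set
\[
\lambda_\theta=\frac1{|C|}\sum_{\kappa\in C}\theta(\kappa)^{-1}\,\alpha\Big(\sum_P\sgn(P)\prod_{I\in P}\kappa_I\Big).
\]

Let $Y$ be an integer $m\times m$ matrix of positive determinant, whose rows $\ell_j$ span a lattice $L$. For $g\in\Com(G,m)$, let $\kappa(Y,g)=\kappa(\gamma(L,\psi))$, where $\psi(\ell_j)=g_j$. Theorem \ref{cumulant} computes this element. Define
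\begin{align*}
\Phi_\theta(Y)&=\frac1{|G|}\sum_{g\in\Com(G,m)}\theta(\kappa(Y,g))\,\chi(M^g),\\
Q_{\theta,\zeta}(d_2,\ldots,d_m)&=\frac1N\sum_{d_1=1}^N\zeta^{-d_1}\sum_Y\Phi_\theta(Y)\qquad(\zeta^N=1).
\end{align*}
The last sum is over the upper triangular $Y$ with diagonal $d_1,\ldots,d_m$ and $0\leq Y_{ij}<d_j$ for $i<j$.

\begin{theorem}\label{wreath}
The number $\Phi_\theta(Y)$ depends only on $Y$ modulo $N$. Each $Q_{\theta,\zeta}$ is a quasi-polynomial of period $N$ and of degree at most $j-1$ in $d_j$, and
\[
\sum_{n=0}^\infty\chi_m^{\alpha_n}(M^n,G\wr S_n)u^n
=\sum_\theta\lambda_\theta\prod_{\zeta^N=1}\ \prod_{d_2,\ldots,d_m=1}^\infty
\left(1-\zeta u^{d_2\cdots d_m}\right)^{-\frac{Q_{\theta,\zeta}(d_2,\ldots,d_m)}{d_2\cdots d_m}} .
\]
\end{theorem}

\begin{proof}
Fix $g$, and let $\gamma=\gamma(L,\psi)$. Let $|I|=k$, let $\Z^I$ be the coordinate sublattice, and let $v_1,\ldots,v_k$ be a positively oriented basis of $L_I=L\cap\Z^I$. The tuple $\gamma_I$ is a sum of $\nu=[\Z^m:L+\Z^I]$ copies of $\gamma(L_I,\psi|_{L_I})$. Let $\mu:\bigwedge^kL\to C_k$ be the linear map sending $\ell_{j_1}\wedge\cdots\wedge\ell_{j_k}$ to $\la g_{j_1},\ldots,g_{j_k}\ra$ for $j_1<\cdots<j_k$. Theorem \ref{cumulant} and multilinearity give
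\[
\la\gamma_I\ra=\mu(\nu\, v_1\wedge\cdots\wedge v_k)+\nu z .
\]
Here $z=0$ for $k\geq3$. For $k\leq2$, $z$ collects the terms involving $a$ or a square $[g_j]^2$. So $2z=0$, and $z$ is determined by $Y$ modulo $2$ and by the coordinates modulo $2$ of the $v_i$ in the basis $\ell_j$.

We have $\nu\, v_1\wedge\cdots\wedge v_k=\det(Y)\bigwedge_{i\in I}e_i$. By Jacobi's identity, its coordinates in the basis of $\bigwedge^kL$ are minors of $Y$ up to fixed signs. So the first term depends only on $Y$ modulo $N$.

For the second term, consider the map $L\to\Z^m/\Z^I$. It is given by the columns of $Y$ outside $I$, its kernel is $L_I$, and its cokernel has order $\nu$. So $Y$ modulo $2$ determines the parity of $\nu$. If $\nu$ is odd, it also determines $L_I/2L_I$, which is then the kernel of the reduced map. Since $SL_k(\Z)\to GL_k(\F_2)$ is onto, for two matrices congruent modulo $2$ we can choose the $v_i$ with the same coordinates modulo $2$. Hence $\kappa(Y,g)$, and with it $\Phi_\theta(Y)$, depends only on $Y$ modulo $N$.

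The number of integers of $[0,d_j)$ in a given residue class modulo $N$ is a quasi-polynomial of degree one in $d_j$. Column $j$ of $Y$ has $j-1$ free entries, so $Q_{\theta,\zeta}$ is as claimed.

By (\ref{moment}) and Fourier inversion on $C$, $\alpha([\gamma])=\sum_\theta\lambda_\theta\,\theta(\kappa(\gamma))$. Lemma \ref{exp} applies to each $\omega=\theta\circ\kappa$. Listing the lattices by their Hermite normal forms, the logarithm of the resulting series is
\[
\sum_{d_1,\ldots,d_m}\frac{u^{d_1\cdots d_m}}{d_1\cdots d_m}\sum_Y\Phi_\theta(Y)
=\sum_{\zeta^N=1}\ \sum_{d_2,\ldots,d_m}\frac{Q_{\theta,\zeta}(d_2,\ldots,d_m)}{d_2\cdots d_m}\sum_{d_1}\frac{(\zeta u^{d_2\cdots d_m})^{d_1}}{d_1}.
\]
The equality holds because $\sum_Y\Phi_\theta(Y)$ has period $N$ in $d_1$. The innermost sum is $-\log(1-\zeta u^{d_2\cdots d_m})$, and the formula follows.
\end{proof}

{\bf Remarks:} For trivial $\alpha$ only $\theta=1$ and $\zeta=1$ contribute, and
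\[
Q_{1,1}=\chi_m(M,G)\,d_2d_3^2\cdots d_m^{m-1}.
\]
This is Theorem A of \cite{Tam1}, which contains both theorems of \cite{BF}.

The closed form (\ref{second}) persists for a natural family of twists of $G\wr S_n$. For $\beta\in H^m(G;U(1))$, let $\beta_n$ be the transfer to $G_n$ of the pullback of $\beta$ to $G\times G_{n-1}$. By the double coset formula, $\beta_n([\gamma])$ is the product over the orbits of $\gamma$ of the numbers $\beta([g_1,\ldots,g_m])$, with $g_i$ as in Theorem \ref{cumulant}. Including this factor in $\omega$ in the proof of Lemma \ref{product} replaces $\chi$ by $\chi_m^\beta(M,G)$. So the twists $\beta_n$ have generating function $F(u)^{\chi_m^\beta(M,G)}$. Their products with the pullbacks of the classes $\alpha_n$ of Theorem \ref{main}(b) have generating function (\ref{second}) with $\chi=\chi_m^\beta(M,G)$.

\end{document}
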